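\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\Cg}{\mathfrak C}
\newcommand{\Rg}{\mathfrak R}
\newcommand{\e}{\varepsilon}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Twisted Kronecker series and Poincar\'e series]{Twisted Kronecker Series, Poincar\'e Series and Periods on $\Gamma_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identity of Blakestad and Choie between a product of twisted Kronecker series and the twisted period polynomials of Hecke eigenforms of square-free level. The coefficients of a suitable product are identified with single Poincar\'e series, so that one unfolding computes the periods, for newforms and oldforms alike. The argument includes Zagier's identity in level one and gives a finer identity in higher level.
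\end{abstract}

\maketitle

\section{\bf Introduction and Statement of Main Theorem}

For $\tau$ in the upper half plane and $q=e^{2\pi i\tau}$, the Kronecker series
\[
F_\tau(u,v)=\sum_{n\in\Z}\frac{e^{nv}}{q^ne^u-1},\qquad |q|<|e^u|,|e^v|<1,
\]
is a quotient of Jacobi theta functions \cite{Weil}. Zagier \cite{Z1991} discovered that $F_\tau(XT,YT)F_\tau(T,-XYT)$ is a generating function for the Hecke eigenforms $f$ on $SL_2(\Z)$ and their period polynomials. For a cusp form of weight $k$ the period polynomial is
\[
r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}\,d\tau=r_f^{\ev}(X)+r_f^{\od}(X),
\]
written here as the sum of its even and odd parts. Choie, Park and Zagier \cite{CPZ} carried the identity over to square-free level, and Blakestad and Choie \cite{BC} found a version with characters, which we now describe.

Let $\chi$ be an even primitive character of square-free conductor $N\ge1$, with Gauss sum $W(\chi)$. The twisted Kronecker series of \cite{BC} is
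\[
F^\chi_\tau(u,v)=\tfrac12\bigl(A^\chi_\tau(u,v)+A^\chi_\tau(v,u)\bigr),
\quad\text{where}\quad
A^\chi_\tau(u,v):=\sum_{n\in\Z}\frac{\chi(n)e^{nv}}{q^ne^u-1}.
\]
Let $f=\sum a_f(n)q^n$ belong to the basis $\BB_{k,N}$ of Hecke forms of even weight $k$ on $\Gamma_0(N)$ (see Section 2), and let $f_\chi=\sum\chi(n)a_f(n)q^n$. Following \cite{BC}, put
\begin{align*}
\Cg_{f_\chi}(X,Y)&=\frac{r_f^{\ev}(\frac YN)\,r_{f_\chi}^{\od}(\frac XN)+r_{f_\chi}^{\ev}(\frac YN)\,r_f^{\od}(\frac XN)}{2N^{1-k}W(\chi)(2i)^{k-3}\langle f,f\rangle},\\
\Rg_{f_\chi}(X,Y)&=\tfrac12\Bigl(\Cg_{f_\chi}(X,Y)+(XY)^{k-2}\Cg_{f_\chi}\bigl(-\tfrac1X,-\tfrac1Y\bigr)\Bigr),\\
R_{f_\chi}(X,Y)&=\Rg_{f_\chi}(X,Y)+\Rg_{f_\chi}(Y,X).
\end{align*}
The meaning of these symbols for Eisenstein series is recalled in Section 3.

\begin{theorem}[Blakestad--Choie]\label{main}
For every even primitive character $\chi$ of square-free conductor $N\geq1$,
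\begin{multline*}
F^\chi_\tau(XT,YT)\,F^{\cb}_\tau(T,-XYT)\\
=\chi(0)\frac{(X+Y)(XY-1)}{X^2Y^2T^2}+\sum_{k\ge2}\frac{T^{k-2}}{(k-2)!}\sum_{f\in\BB_{k,N}}R_{f_\chi}(X,Y)f(\tau).
\end{multline*}
This series lies in $\mathbb Q(\chi)[X,Y][[q,T]]$, with negative powers of $X,Y,T$ allowed when $N=1$.
\end{theorem}

The proof in \cite{BC} follows the plan of \cite{Z1991,CPZ}. The product is regrouped into modified Rankin--Cohen brackets of two families of Eisenstein series, which leads to four kinds of Petersson products. Two are evaluated by the Rankin--Zagier formula and a computation of Euler factors, separately for newforms and oldforms. The other two require the Fricke involution and the functional equations of $L(f,s)$ and $L(f_\chi,s)$. Sixteen partial sums are then assembled into period polynomials.

In this paper we replace all of these steps by one unfolding. We work with $A^\chi_\tau$ in place of $F^\chi_\tau$, and with
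\[
\rho_f(X,Y):=\frac{r_f^{\ev}(\frac XN)\,r_{f_\chi}^{\od}(\frac YN)+r_f^{\od}(\frac XN)\,r_{f_\chi}^{\ev}(\frac YN)}{N^{1-k}W(\chi)(2i)^{k-3}\langle f,f\rangle}
\]
in place of $R_{f_\chi}$. Theorem \ref{main} is the average of the following identity over four changes of variables.

\begin{theorem}\label{fine}
Under the same hypotheses,
\begin{multline*}
A^\chi_\tau(XT,YT)\,A^{\cb}_\tau(-XYT,T)\\
=\chi(0)\frac{(X+Y)(XY-1)}{X^2Y^2T^2}+\sum_{k\ge2}\frac{T^{k-2}}{(k-2)!}\sum_{f\in\BB_{k,N}}\rho_f(X,Y)f(\tau).
\end{multline*}
\end{theorem}

The idea is to take the coefficient of $u^\mu v^\nu$ in $A^\chi_\tau(u,v)$ and form its Poincar\'e series of weight $k$. The automorphy factors of $A^\chi_\tau$ add up to the coefficients of $A^{\cb}_\tau$. As a result, the Poincar\'e series is a multiple of the coefficient of $X^\mu Y^\nu T^{k-2}$ in the product. Unfolding it against $f$ gives $L(f,k-1-\mu)L(f_\chi,k-1-\nu)$, which is the matching coefficient of $\rho_f$ up to an explicit factor.

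The tools are classical: Rankin's unfolding \cite{Ran} and Hecke's convergence factor \cite{He}, which Shimura \cite{Sh} combined to study critical values. Writing a Rankin--Cohen bracket with an Eisenstein series as a Poincar\'e series goes back to Zagier \cite{Z1977}; see also Williams \cite{Wi}. Diamantis and O'Sullivan \cite{DO} use real-analytic Eisenstein series to build kernels for products of two $L$-values. The Eisenstein part is handled here, as in \cite{Z1991,CPZ,BC}, by comparing constant terms. We assume no result of \cite{BC}, and we do not assume the identities of \cite{Z1991,CPZ}.

Sections 2 and 3 collect the standard facts that we use on modular forms and period polynomials. Section 4 states the properties of $A^\chi_\tau$, and Section 5 contains the proofs.

\section{\bf Preliminary}

\subsection{Notations}
\begin{itemize}
\item $\tau=x+iy$ : a point of the upper half plane $\mathbb H$
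\item $k$ : an even weight, and $w=k-2$
\item $\chi$ : an even primitive character of square-free conductor $N$; thus $\chi(0)=1$ if $N=1$, and $\chi(0)=0$ otherwise
\item $t$ : the number of primes dividing $N$
\item $W(\chi)=\sum_{h\bmod N}\chi(h)e^{2\pi ih/N}$; one has $W(\chi)W(\cb)=N$ and $\sum_{h\bmod N}\chi(h)e^{2\pi inh/N}=\cb(n)W(\chi)$ for all $n\in\Z$
\item $(f|_k\gamma)(\tau)=(\det\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau)$, where $(c,d)$ always denotes the bottom row of $\gamma$
\item $\Gamma_\infty=\{\pm\sm1&n\\0&1\esm:n\in\Z\}$
\item $W_M$, $M\mid N$ : the Atkin--Lehner involutions
\item $M_{k,N}$, $S_{k,N}$ : modular forms and cusp forms of weight $k$ on $\Gamma_0(N)$
\item $\langle g,f\rangle=\int_{\Gamma_0(N)\backslash\mathbb H}g\overline f\,y^{k-2}dx\,dy$
\item $L(f,s)=\sum_{n\ge1}a_f(n)n^{-s}$ and $L(\chi,s)=\sum_{n\ge1}\chi(n)n^{-s}$
\item $G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$
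\end{itemize}

\subsection{Modular forms on $\Gamma_0(N)$}
We recall the basis $\BB_{k,N}$ from \cite[\S2]{CPZ}; it rests on the theory of newforms \cite{AL}. The letter $\e$ denotes a multiplicative function with values $\pm1$ on the divisors of a square-free integer. The cuspidal part $\BB^{\cusp}_{k,N}$ consists of the forms $\sum_{d\mid N_2}\e(d)d^{k/2}f_1(d\tau)$, where $N=N_1N_2$ and $f_1$ is a normalized newform of level $N_1$. It is an orthogonal basis of $S_{k,N}$. The other elements of $\BB_{k,N}$ are the Eisenstein series
\[
G^\e_{k,N}(\tau)=\sum_{d\mid N}\e(d)d^{k/2}G_k(d\tau)\qquad(\e\neq1\text{ if }k=2).
\]
They are orthogonal to $S_{k,N}$ and satisfy $G^\e_{k,N}|_kW_M=\e(M)G^\e_{k,N}$. The points $W_M(i\infty)$ represent all the cusps.

Every $f\in\BB^{\cusp}_{k,N}$, new or old, has real coefficients and satisfies $T_nf=a_f(n)f$ for $\gcd(n,N)=1$. For such $n$ and \emph{all} $m\ge1$ this says
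\[
a_f(m)a_f(n)=\sum_{j\mid\gcd(m,n)}j^{k-1}a_f(mn/j^2).
\]
Multiply by $\chi(n)m^{-s_1}n^{-s_2}$, which vanishes for the remaining $n$, and sum. For $\re s_1$ and $\re s_2$ large we obtain
\begin{equation}\label{hecke}
L(f,s_1)L(f_\chi,s_2)=L(\chi,s_1+s_2-k+1)\sum_{m,n\ge1}\frac{\chi(n)a_f(mn)}{m^{s_1}n^{s_2}}.
\end{equation}

\subsection{Twisted Bernoulli numbers}
For even $\ell\in\Z$ let $\beta_{\ell,\chi}=B_{\ell,\chi}/\ell!$ if $\ell\ge0$, and $\beta_{\ell,\chi}=0$ if $\ell<0$. These numbers have the odd generating function
\[
\beta_\chi(v):=\sum_{\ell\text{ even}}\beta_{\ell,\chi}v^{\ell-1}=\sum_{h=1}^N\frac{\chi(h)e^{hv}}{e^{Nv}-1}-\frac{\chi(0)}2 .
\]
In particular $\beta_{0,\chi}=\chi(0)$. For $N=1$ the function is $\beta(v):=\frac12\coth\frac v2$. The classical formulas for the values of $L(\chi,s)$, including its trivial zeros, read
\begin{gather}
L(\chi,\ell)=\kappa_\ell\,\beta_{\ell,\cb}\quad(\ell\in\Z\text{ even}),
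\qquad \kappa_\ell:=-\frac{W(\chi)}2\Bigl(\frac{2\pi i}N\Bigr)^{\ell},\label{Leven}\\
\lim_{s\to\mu}\frac{L(\chi,-s)}{\Gamma(s+1)}=-\beta_{\mu+1,\chi}\quad(\mu\ge-1\text{ odd}).\label{Lodd}
\end{gather}
We write $Q_k(Y)=\sum_{\mu\text{ odd}}\beta_{\mu+1,\chi}\,\beta_{k-1-\mu,\cb}\,Y^\mu$ for the coefficient of $T^w$ in $\beta_\chi(YT)\beta_{\cb}(T)$.

\section{\bf Period polynomials}

\subsection{Period polynomial of cusp forms}
In terms of $L$-values,
\begin{equation}\label{per}
r_f(X)=-w!\sum_{\mu=-1}^{k-1}\ \lim_{s\to\mu}\frac{L(f,k-1-s)}{\Gamma(s+1)}\cdot\frac{X^\mu}{(2\pi i)^{k-1-\mu}}.
\end{equation}
For a cusp form $L(f,s)$ is entire, so only $0\le\mu\le w$ contribute. Note that
\begin{equation}\label{const}
4\,(2i)^{k-3}(2\pi i)^{k-1}=(4\pi)^{k-1}.
\end{equation}
Inserting \eqref{per} for $f\in\BB^{\cusp}_{k,N}$ and for $f_\chi$ into the definition of $\rho_f$ therefore gives
\begin{equation}\label{rho}
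\frac{\langle f,f\rangle}{w!}\rho_f=\frac{-2\,w!}{(4\pi)^{k-1}}\sum_{\substack{0\le\mu,\nu\le w\\ \mu+\nu\text{ odd}}}
\frac{L(f,k-1-\mu)L(f_\chi,k-1-\nu)}{\kappa_{k-1-\mu-\nu}}\,\frac{X^\mu Y^\nu}{\mu!\,\nu!}.
\end{equation}

\subsection{Period polynomial of Eisenstein series}
Let $f=G^\e_{k,N}$. Then $r_f$ and $r_{f_\chi}$ are defined by \eqref{per}, and $\langle f,f\rangle$ is Zagier's regularized norm. For $k\ge4$ the untwisted quantities have the following values (\cite{Z1991} and \cite[\S3]{CPZ}), where $\lambda=w!\,\zeta(k-1)\prod_{p\mid N}(1+\e(p)p^{1-k/2})$:
\[
r_f^{\ev}\Bigl(\frac XN\Bigr)=\frac{\lambda\,\bigl(1-\e(N)N^{1-k/2}X^w\bigr)}{2(2\pi i)^{k-1}},
\qquad
\langle f,f\rangle=-\frac{2^t\lambda\,a_f(0)}{(4\pi)^{k-1}}.
\]
Since $L(f_\chi,k-1-s)=L(\chi,k-1-s)L(\chi,-s)$, formulas \eqref{Leven} and \eqref{Lodd} give
\[
r^{\od}_{f_\chi}\Bigl(\frac YN\Bigr)=-\frac{w!}2\,W(\chi)N^{1-k}Q_k(Y),
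\qquad r^{\ev}_{f_\chi}=0\quad\text{if }N>1.
\]
If $N=1$ then $f_\chi=f$. With \eqref{const} we find, for $k\ge4$,
\begin{equation}\label{eis}
\frac{a_f(0)}{w!}\rho_f=2^{-t}\bigl(1-\e(N)N^{1-k/2}X^w\bigr)Q_k(Y)+\chi(0)(1-Y^w)Q_k(X).
\end{equation}

\begin{rmk}\label{two}
In weight $2$ all $\rho_f$ and $R_{f_\chi}$ are zero. For cusp forms the period polynomials are constant and have no odd part. Eisenstein series occur only for $N>1$, and then $r_{f_\chi}=0$ because $Q_2=0$. (In this weight the factor $\lambda$, common to $r_f^{\ev}$ and $\langle f,f\rangle$, is indeterminate and is cancelled, as in \cite{CPZ,BC}.)
\end{rmk}

\section{\bf Twisted Kronecker series}

We take three properties of the meromorphic function $F_\tau$ from \cite[\S3]{Z1991}. The first holds for $|\re u|,|\re v|<2\pi y$, the second for $m,n\in\Z$, and the third for $\gamma\in SL_2(\Z)$:
\begin{gather}
F_\tau(u,v)=\beta(u)+\beta(v)-2\sum_{m,n\ge1}\sinh(mu+nv)\,q^{mn},\label{F1}\\
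F_\tau\bigl(u,v+2\pi i(m\tau+n)\bigr)=e^{-mu}F_\tau(u,v),\label{F2}\\
F|\gamma=F.\label{F3}
\end{gather}
Here, for any function $A_\tau(u,v)$,
\[
(A|\gamma)_\tau(u,v):=\frac1{c\tau+d}\exp\Bigl(\frac{-cuv}{2\pi i(c\tau+d)}\Bigr)A_{\gamma\tau}\Bigl(\frac u{c\tau+d},\frac v{c\tau+d}\Bigr).
\]

\begin{prop}\label{twist}
The series $A^\chi_\tau$ has the following properties.
\begin{enumerate}
\item (Laurent expansion) Near the origin $A^\chi_\tau(u,v)=\sum g^\chi_{a,b}(\tau)u^av^b$, summed over $a+b$ odd. We have $g^\chi_{-1,0}=g^\chi_{0,-1}=\chi(0)$, the other coefficients with a negative index vanish, and for $a,b\ge0$
\[
g^\chi_{a,b}=\delta_{a,0}\beta_{b+1,\chi}+\chi(0)\delta_{b,0}\beta_{a+1,\chi}-\frac2{a!\,b!}\sum_{m,n\ge1}\chi(n)m^an^bq^{mn}.
\]
\item (modular property) $A^\chi|\gamma=\chi(d)A^\chi$ for $\gamma\in\Gamma_0(N)$.
\item (other cusps) If $\gamma\in SL_2(\Z)$ and $N\nmid c$, then $A^\chi|\gamma$ has a coefficientwise limit as $\tau\to i\infty$. The limit is $\beta_{\cb}(u/N)/W(\cb)$ if $c=1$, and it is $0$ if $\gcd(c,N)>1$.
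\end{enumerate}
\end{prop}

The next proposition writes the coefficients as lattice sums. Let $a\ge0$ be an integer and let $\ell$ be an even integer of either sign. For $\re s$ large put
\[
E_{a,\ell}(\tau,s)=\frac12\sum_{\substack{(c,d)\in N\Z\times\Z\\(c,d)\ne(0,0)}}\frac{\chi(d)\,c^a}{(c\tau+d)^{a+\ell}\,|c\tau+d|^{2s}}\qquad(0^0=1).
\]

\begin{prop}\label{sum}
The function $E_{a,\ell}(\tau,s)$ continues holomorphically in $s$ to the complement of a closed discrete set independent of $\tau$. Locally uniformly on this complement, it is $O(y^C+y^{-C})$ on $\mathbb H$ for some $C$. If $(N,\ell)\ne(1,2)$, the complement contains $0$ and
\[
E_{a,\ell}(\tau,0)=\kappa_\ell\,a!\,(-2\pi i)^a\,g^{\cb}_{a,\,a+\ell-1}(\tau).
\]
\end{prop}

\begin{rmk}
Parts (1) and (2) of Proposition \ref{twist} are one-sided forms of properties of $F^\chi_\tau$ found in \cite{BC}. Proposition \ref{sum} is a variant of the fact that the coefficients of $F_\tau$ are Eisenstein--Kronecker numbers \cite{Weil,BK}, and it is proved by Hecke's method \cite{He}.
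\end{rmk}

\section{\bf Proofs}

\subsection{Proof of Proposition \ref{twist}}
The operation
\[
\phi(v)\longmapsto\frac1{W(\cb)}\sum_{h\bmod N}\cb(h)\,\phi\Bigl(v+\frac{2\pi ih}N\Bigr)
\]
multiplies $e^{nv}$ by $\chi(n)$ for every $n\in\Z$. It therefore takes $F_\tau$ to $A^\chi_\tau$, and it takes $\beta(v)=-\frac12-\sum_{n\ge1}e^{nv}$ (for $\re v<0$) to $\beta_\chi(v)$. Applying it to \eqref{F1} gives
\begin{equation}\label{four}
A^\chi_\tau(u,v)=\chi(0)\beta(u)+\beta_\chi(v)-2\sum_{m,n\ge1}\chi(n)\sinh(mu+nv)\,q^{mn},
\end{equation}
which is (1). Next, \eqref{F3} gives
\[
(A^\chi|\gamma)_\tau(u,v)=\frac1{W(\cb)}\sum_{h\bmod N}\cb(h)\,e^{\alpha_hu}F_\tau\Bigl(u,\,v+2\pi i\alpha_h\tau+\frac{2\pi i\,dh}N\Bigr)
\]
with $\alpha_h=ch/N$. By \eqref{F2} we may replace $\alpha_h$ by its fractional part. If $N\mid c$ then $\alpha_h=0$, and reindexing by $dh$ proves (2).

If $N\nmid c$ then $0<\alpha_h<1$ whenever $\cb(h)\ne0$. By \eqref{F1}, the value of $F_\tau$ in the sum tends to $\beta(u)-\frac12=1/(e^u-1)$. The convergence is uniform on $|u|=|v|=1$, hence coefficientwise. So
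\[
A^\chi|\gamma\longrightarrow\frac1{W(\cb)}\sum_{h\bmod N}\frac{\cb(h)e^{\alpha_hu}}{e^u-1}.
\]
For $c=1$ this is $\beta_{\cb}(u/N)/W(\cb)$. If $\gcd(c,N)>1$, then $\alpha_h$ depends only on $h$ modulo a proper divisor of $N$, and the sum vanishes because $\chi$ is primitive. \qed

\subsection{Proof of Proposition \ref{sum}}
Put $b=a+\ell-1$. The terms $\pm(c,d)$ are equal. Separate $c=0$, and for $c=Nm>0$ apply Poisson summation in $d$, in the form $\sum_d\chi(d)\phi(d)=\frac{W(\chi)}N\sum_n\cb(n)\widehat\phi(\frac nN)$. This gives
\begin{equation}\label{poisson}
E_{a,\ell}=\delta_{a,0}L(\chi,\ell+2s)+\frac{W(\chi)}{N^{\ell+2s}y^{b+2s}}\sum_{m\ge1}\sum_{n\in\Z}\frac{\cb(n)\,I(mny,s)}{m^{\ell-1+2s}}\,e^{2\pi imnx},
\end{equation}
where
\[
I(\xi,s)=\int_{-\infty}^\infty\frac{e^{-2\pi i\xi z}\,dz}{(z+i)^{b+1}(z^2+1)^s}.
\]

For $\xi\ne0$ move the path to $z=r-\frac i2\sgn(\xi)(1+|r|)$, $r\in\mathbb R$; the cuts $\pm i[1,\infty)$ are not met. On the new path $|e^{-2\pi i\xi z}|=e^{-\pi|\xi|(1+|r|)}$. Hence $I(\xi,s)$ is entire in $s$, and locally uniformly in $s$ it is $O(|\xi|^{-C}e^{-|\xi|})$ for some $C$. The terms with $n\ne0$ thus sum to an entire function with the required growth. The terms with $n=0$ occur only for $N=1$. They sum to $y^{-b-2s}\zeta(\ell-1+2s)I(0,s)$, and Cauchy's beta integral gives
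\[
I(0,s)=\frac{2^{1-b-2s}\,\pi\,\Gamma(b+2s)}{i^{b+1}\,\Gamma(s)\,\Gamma(b+1+s)}.
\]
This proves the continuation and the bound.

Now set $s=0$. We match the three parts of \eqref{poisson} with Proposition \ref{twist}(1) for $\cb$, multiplied by
\[
K:=\kappa_\ell\,a!\,(-2\pi i)^a=-\tfrac12\,a!\,W(\chi)N^{-\ell}(-2\pi i)^{b+1}.
\]
\begin{itemize}
\item By \eqref{Leven}, the first term is $K\delta_{a,0}\beta_{b+1,\cb}$. For $b<0$ this equals $Kg^{\cb}_{a,b}$.
\item We have $I(0,0)=-\pi i\,\delta_{b,0}$, and $\zeta(\ell-1+2s)$ is regular at $0$ for $\ell\ne2$. By \eqref{Lodd}, the terms with $n=0$ give $-\pi i\,\chi(0)\delta_{b,0}\zeta(-a)=K\chi(0)\delta_{b,0}\beta_{a+1,\cb}$.
\item For $\xi\neq0$ the residue theorem gives $I(\xi,0)=(-2\pi i)^{b+1}\xi^be^{-2\pi\xi}/b!$ if $\xi>0$ and $b\ge0$, and $I(\xi,0)=0$ otherwise. So the terms with $n\ne0$ give $-\frac{2K}{a!\,b!}\sum_{m,n\ge1}\cb(n)m^an^bq^{mn}$ if $b\ge0$, and $0$ if $b<0$.
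\end{itemize}
The total is $Kg^{\cb}_{a,b}$. \qed

\subsection{Proof of Theorem \ref{fine}}
Write
\[
A^\chi_\tau(XT,YT)A^{\cb}_\tau(-XYT,T)=\sum_{k\ge0\text{ even}}\Phi_k(X,Y,\tau)\,T^{k-2}.
\]
For fixed $k$, the monomial $X^\mu Y^\nu$ occurs in $\Phi_k$ only when $\mu+\nu$ is odd. Its coefficient is the finite sum
\begin{equation}\label{coef}
\Phi_{\mu,\nu}=\sum_{a\ge-1}(-1)^a\,g^\chi_{\mu-a,\nu-a}\;g^{\cb}_{a,\,a+\ell-1},\qquad \ell:=k-1-\mu-\nu.
\end{equation}
The term $a=-1$ vanishes unless $(N,\ell)=(1,2)$.

\medskip
\noindent{\bf Step 1: (modularity)}
Since $XT\cdot YT+(-XYT)\cdot T=0$, the exponential factors cancel in the product, and for $\gamma\in SL_2(\Z)$
\begin{equation}\label{slash}
\sum_k(\Phi_k|_k\gamma)\,T^{k-2}=(A^\chi|\gamma)(XT,YT)\,(A^{\cb}|\gamma)(-XYT,T).
\end{equation}
Proposition \ref{twist} now shows that $\Phi_{\mu,\nu}\in M_{k,N}$.

The term $k=0$ is $\chi(0)(\frac1{XT}+\frac1{YT})(\frac1T-\frac1{XYT})$, which is the polar term of the theorem. Also $\Phi_2=0$: for $N>1$ both factors are $O(T)$, and for $N=1$ we have $M_{2,1}=0$. This agrees with Remark \ref{two}.

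From now on let $k\ge4$. We must show that $\Phi_k=\frac1{w!}\sum_{f\in\BB_{k,N}}\rho_ff$. It suffices to check that both sides have the same constant term at every cusp and the same Petersson product with every $f\in\BB^{\cusp}_{k,N}$. By orthogonality, the second condition is
\begin{equation}\label{goal}
\langle\Phi_k,f\rangle=\frac{\langle f,f\rangle}{w!}\,\rho_f.
\end{equation}

\medskip
\noindent{\bf Step 2: (non-cuspidal part)}
For $N=1$, the constant term of $\Phi_k$ is by \eqref{four} the coefficient of $T^w$ in $(\beta(XT)+\beta(YT))(\beta(T)-\beta(XYT))$. This is the right side of \eqref{eis}.

Let $N>1$. Multiply \eqref{eis} by $\e(M)$ and sum over $\e$. The constant term of $\frac1{w!}\sum_f\rho_f\,f|_kW_M$ is then seen to be
\[
\bigl(\delta_{M,1}-\delta_{M,N}N^{1-k/2}X^w\bigr)Q_k(Y).
\]
On the other side, $W_M=\gamma\sm M&0\\0&1\esm$ with $\gamma\in SL_2(\Z)$ and $\gcd(c,N)=N/M$. We take $\gamma=1$ for $M=1$, and $c=1$ for $M=N$. By \eqref{four}, \eqref{slash} and Proposition \ref{twist}(3), the constant term of $\Phi_k|_kW_M$ is the coefficient of $T^w$ in
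\[
\delta_{M,1}\,\beta_\chi(YT)\beta_{\cb}(T)-\delta_{M,N}\,N^{k/2-1}\beta_\chi\Bigl(\frac{XYT}N\Bigr)\beta_{\cb}\Bigl(\frac{XT}N\Bigr).
\]
The two values agree by the definition of $Q_k$.

\medskip
\noindent{\bf Step 3: (Poincar\'e series)}
In this step and the next, assume that $0\le\mu,\nu\le w$, that $\mu+\nu$ is odd, and that $(N,\ell)\ne(1,2)$. Put
\[
P(\tau,s)=L(\chi,\ell+2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\bigl(y^sg^\chi_{\mu,\nu}\bigr)\big|_k\gamma.
\]
Each $g^\chi_{a,b}$ is $O(1+y^{-C})$ for some $C$, so the series converges absolutely for $\re s$ large. The coefficient of $u^\mu v^\nu$ in Proposition \ref{twist}(2) gives
\[
g^\chi_{\mu,\nu}\big|_k\gamma=\sum_{a\ge0}\frac{g^\chi_{\mu-a,\nu-a}}{a!\,(2\pi i)^a}\cdot\frac{\chi(d)\,c^a}{(c\tau+d)^{a+\ell}}.
\]
The cosets correspond to the coprime pairs $\pm(c,d)$ with $N\mid c$. Every nonzero pair in $N\Z\times\Z$ with $\chi(d)\ne0$ is uniquely $j$ times such a coprime pair, with $j\ge1$ prime to $N$. The factor $L(\chi,\ell+2s)$ supplies exactly the sum over $j$. Hence
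\begin{equation}\label{key}
P(\tau,s)=y^s\sum_{a\ge0}\frac{g^\chi_{\mu-a,\nu-a}(\tau)}{a!\,(2\pi i)^a}\,E_{a,\ell}(\tau,s).
\end{equation}
This sum is finite. By Proposition \ref{sum} and \eqref{coef}, $P$ continues to $s=0$, and
\[
P(\tau,0)=\kappa_\ell\,\Phi_{\mu,\nu}(\tau).
\]

\medskip
\noindent{\bf Step 4: (unfolding)}
Let $f\in\BB^{\cusp}_{k,N}$. For $\re s$ large, unfolding and \eqref{hecke} give
\begin{align*}
\langle P(\cdot,s),f\rangle
&=L(\chi,\ell+2s)\int_0^\infty\!\!\int_0^1g^\chi_{\mu,\nu}\,\overline f\;y^{k-2+s}\,dx\,dy\\
&=\frac{-2\,\Gamma(k-1+s)}{(4\pi)^{k-1+s}\mu!\,\nu!}\,L(\chi,\ell+2s)\sum_{m,n\ge1}\frac{\chi(n)\,m^\mu n^\nu\,a_f(mn)}{(mn)^{k-1+s}}\\
&=\frac{-2\,\Gamma(k-1+s)}{(4\pi)^{k-1+s}\mu!\,\nu!}\,L(f,k-1-\mu+s)\,L(f_\chi,k-1-\nu+s).
\end{align*}
By \eqref{key} and Proposition \ref{sum}, $P(\tau,s)$ is $O(y^C+y^{-C})$ on $\mathbb H$, so it grows at most polynomially at every cusp. This holds locally uniformly for $s$ outside a closed discrete set not containing $0$. Since $f$ decays exponentially at the cusps, $\langle P(\cdot,s),f\rangle$ is holomorphic outside that set. We may therefore put $s=0$ in the first and last members:
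\begin{equation}\label{value}
\kappa_\ell\,\langle\Phi_{\mu,\nu},f\rangle=\frac{-2\,w!}{(4\pi)^{k-1}}\cdot\frac{L(f,k-1-\mu)\,L(f_\chi,k-1-\nu)}{\mu!\,\nu!}.
\end{equation}
By \eqref{rho}, this is the coefficient of $X^\mu Y^\nu$ in \eqref{goal}.

\medskip
\noindent{\bf Step 5: (remaining coefficients)}
Suppose that $\mu$ or $\nu$ lies outside $[0,w]$. We must show that $\langle\Phi_{\mu,\nu},f\rangle=0$. For a nonzero term $\pm g^\chi_{a',b'}\,g^{\cb}_{a,b}$ of \eqref{coef}, one of the numbers
\[
\mu=a'+a,\qquad\nu=b'+a,\qquad w-\mu=b'+b,\qquad w-\nu=a'+b
\]
is negative. So $N=1$, and one factor is $g_{-1,0}=1$ or $g_{0,-1}=1$. The indices of the other factor have sum $k-1$, hence are nonnegative, and one of them must be $0$. That factor is $g_{0,k-1}=g_{k-1,0}=-2G_k/(k-1)!$, which is orthogonal to $f$.

Finally let $(N,\ell)=(1,2)$. In level one both sides of \eqref{goal} are invariant under
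\[
p(X,Y)\longmapsto(XY)^w\,p(-1/Y,-1/X).
\]
On the left this follows from $F_\tau(-XYT,T)=F_\tau(T,-XYT)$. On the right it follows from $X^wr_f(-1/X)=-r_f(X)$, obtained by substituting $-1/\tau$ for $\tau$ in the period integral. The involution sends $(\mu,\nu)$ to $(w-\nu,w-\mu)$, and so $\ell$ to $2-\ell$. The case $\ell=2$ thus follows from the case $\ell=0$, which is already proved. This establishes \eqref{goal} and Theorem \ref{fine}. \qed

\subsection{Proof of Theorem \ref{main}}
Consider the commuting involutions
\[
(X,Y,T)\mapsto(Y,X,T),\qquad(X,Y,T)\mapsto(-1/Y,-1/X,-XYT).
\]
The first exchanges $XT$ and $YT$ and fixes $T$ and $-XYT$. The second exchanges $T$ and $-XYT$ and fixes $XT$ and $YT$. Average Theorem \ref{fine} over the group of order four that they generate. The left side becomes $F^\chi_\tau(XT,YT)F^{\cb}_\tau(T,-XYT)$, and the polar term is unchanged. By the definitions,
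\[
\tfrac12\bigl(\rho_f(X,Y)+\rho_f(Y,X)\bigr)=\Cg_{f_\chi}(X,Y)+\Cg_{f_\chi}(Y,X),
\]
so the average of $\rho_f(X,Y)T^{k-2}$ is $R_{f_\chi}(X,Y)T^{k-2}$. This proves the identity. The assertion about its coefficients follows from Proposition \ref{twist}(1). \qed

\section{\bf Conclusion}

Formula \eqref{key} explains why the periods are generated by a product of two Kronecker series: the first is the seed of a Poincar\'e series, and the second is the sum of its automorphy factors. Because $\ell$ may have either sign, the two families of Eisenstein series in \cite{BC} need not be distinguished. The hypothesis that $N$ is square-free enters only through the basis $\BB_{k,N}$ and Step 2. In particular, \eqref{value} holds for every conductor $N>1$ and every $f\in S_{k,N}$, $k\ge4$, with real coefficients and $T_nf=a_f(n)f$ for $\gcd(n,N)=1$.

\end{document}
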